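# Instance-Optimal Hypothesis Tests with Strategic Agents: A Market for False Discoveries

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal must decide on proposals from $T$ self-interested agents. Shi, Wainwright and Bates showed that a menu of contracts can match an informed oracle when each agent's information is one probability, the power function is known, and the experiment is fixed. We treat the general problem, in which agents hold arbitrary priors, have private rewards and costs, and design their own experiments.

We construct a mechanism with a single posted price that controls false discoveries in every window of time, however the agents behave, and needs a total subsidy of at most $2/T$. For every population, best-responding agents generate total surplus within $2/T$ of *any* valid protocol that sees all private information and dictates every experiment. The comparison costs a logarithmic factor in the additive slack of the error guarantee and a small shift in its level. The proof rests on a converse theorem: every valid protocol uses tests that, on average, can be certified by a form of e-value. We also determine the exact limiting performance, and show that the Bayes oracle is attained for arbitrary priors on Gaussian effects and, under an identifiability condition, with no knowledge of the power function.

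## 1 Introduction

A drug regulator, a journal and an experimentation platform face the same difficulty. The party who brings a hypothesis knows more about it than the party who judges it, chooses how it is tested, and profits if it is approved. This private knowledge is statistically valuable, since a promising proposal deserves a more lenient test than a long shot. But it cannot simply be requested, because every agent would claim to be promising.

Shi, Wainwright and Bates [SWB25] showed that it can be elicited. Their principal offers contracts made of a $p$-value threshold, a reward and a cost, and each agent selects the threshold that an informed oracle would have assigned. They leave open how to handle multi-dimensional information, an unknown power function, and a choice of experiment. Their construction also needs the principal to set or know the rewards, and its error control relies on agents being rational and having correct beliefs.

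A small example shows that a new instrument is needed. Take two agents with null probabilities $1/4$ and $1/2$. Both expect their $p$-values to have density $9/4-3x$ on $[0,1/2]$. On $[1/2,1]$, the first agent's density falls linearly from $3/4$ to $1/4$, while the second's equals $1/2$. A principal who approves when the posterior null probability is at most $1/4$ wants thresholds $5/12$ and $1/12$. Yet the two agents pass any threshold below $1/2$ with the same probability, so they value every such contract equally. No choice of rewards and costs strictly separates them. They differ only in their willingness to bet against $p$-values near one.

> **Question:** *Can a principal who knows nothing about the agents' beliefs, rewards or experimental options do as well as one who knows everything, while keeping an error guarantee that does not depend on trusting them?*

We show that she can. Each agent chooses a test together with a *certificate*, a bet on the data that accounts for the false discoveries the test may produce. Certificates are bought and sold at one posted price. At any price, an agent can imitate the oracle's choice for his type, and our converse shows that this imitation is almost free on average. Self-interest therefore generates at least the oracle's surplus.

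### 1.1 Our contributions

- **One mechanism for every population.** Theorem 1 is non-asymptotic and holds in any dominated statistical model. It covers the three directions left open in [SWB25] simultaneously, and also has a version for arbitrary arrival orders. If agents optimize imperfectly, error control is unaffected, and the additional loss of surplus is bounded by the agents' own losses.
- **A converse for all valid protocols.** Theorem 2 shows that error control over time forces a bound on a one-step information quantity. This reduces the comparison with all adaptive protocols to a question about single tests.
- **The limits of elicitation.** Corollary 1 gives the exact limiting performance. Corollary 2 gives finite-sample comparisons with the Bayes oracle, for both known and unknown power.

### 1.2 Related work

Principal–agent testing was developed in [Tet16, BJSS22, BJSS23, SBW24], and [SWB25] is the closest predecessor. Recent work elicits parameters through admissible e-values in the presence of nuisance parameters [Ram26], and characterizes sequential contracts that deter null agents [CGR26]. Chugg, Jordan and Ramdas [CJR26] control the share of resources allocated to null agents, including online and under arbitrary dependence. Kasy and Spiess [KS22] derive optimal size-constrained tests chosen by a privately informed analyst. To our knowledge, no earlier mechanism is shown to compete with all informed protocols for general priors and designs.

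Our error accounting descends from $\alpha$-investing [FS08, AR14]. The use of large $p$-values to estimate false discoveries comes from Storey [Sto02] and SAFFRON [RZWJ18], and the exponential supermartingale bound is in the style of Katsevich and Ramdas [KR20]. Control over windows addresses the "piggybacking" discussed in [RYWJ17]. Ao et al. [ACSZ24] prove regret bounds for online testing when posterior null probabilities are observed. Fischer and Ramdas [FR24] show that admissible online closed testing must use e-values; our converse is instead a quantitative bound for a given population.

Several proof ideas are borrowed. Lemma 1 adapts the duality between log-optimal e-values and reverse information projections [GHK24, LGH24, LRR25]. The change of measure in Theorem 2 resembles lower bounds for quickest detection [Lai98]. The price rule draws on market makers [Han03], exponential prices in online allocation [AAP93], and drift-plus-penalty control [Nee10]. The identifiability condition for unknown power is the purity condition of [GW04].

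**Paper organization:** Section 2 sets up the model and two oracles. Section 3 presents the mechanism, the main theorems and their consequences. Section 4 discusses limitations, and Appendix A contains the proofs.

## 2 Mathematical Model

### 2.1 Strategic hypothesis test

**Hypothesis space and designs.** Agents $t=1,\dots,T$ arrive in sequence, each with one proposal of unknown quality $\theta_t\in\Theta$. The null set is $\Theta_0\subset\Theta$, and we write $h(\theta)=\mathbf 1\{\theta\in\Theta_0\}$.

There is a countable set of *designs*, each of which may specify a sample size, a stopping rule and a statistic. Design $k$ produces data $X$ in a standard Borel space, with a jointly measurable density $p^k_\theta$ relative to a $\sigma$-finite measure. The data record which design was run. One design is *opting out*, which yields no data, costs nothing and cannot lead to approval.

The principal knows $\Theta_0$ and the family $\{p_\theta^k\}$. The family may be so large that it says nothing about power. We use three running examples, in which the descriptions refer to designs other than opting out.

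- *Known power.* Here $\Theta=\{\theta_0,\theta_1\}$, and each design returns a $p$-value that is uniform under $\theta_0$. With one design, this is the statistical model of [SWB25].
- *Unknown power.* The $p$-values are uniform under the null, and the non-null parameters index all possible choices of $p$-value densities.
- *Gaussian effects.* Here $\Theta=\mathbb R^d$, the set $\Theta_0$ is closed, and design $k$ gives $X\sim\mathcal N(\theta,\Sigma_k)$ with $\Sigma_k\succ0$.

**Plans.** A *plan* $\pi$ consists of a distribution over designs and an approval probability $\varphi(X)\in[0,1]$. It is registered in advance and carried out as registered. Its outcome is $Y=(X,A)$, where $A\in\{0,1\}$ indicates approval. We write $p_\theta^\pi$ for the density of $Y$, and $\mathbb E^\pi_Q$ for expectation when $\theta\sim Q$.

**Agent types.** A *type* $\xi=(Q,R,c)$ consists of a prior $Q$ on $\Theta$, a reward $R\in[0,1]$ from approval, and an experimental cost $c(X)\in[0,\infty]$. An infinite cost means that a design is unavailable. Types are private and independent, with $\xi_t\sim\mathcal D_t$, and the principal does not know the $\mathcal D_t$. Priors are *correct* if $\theta_t\sim Q_t$ given the past, the type and the agent's choice. All strategies are assumed measurable.

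### 2.2 Utility-maximizing agents

The *surplus* of plan $\pi$ for type $\xi$ is
$$
w(\xi,\pi)=\mathbb E_Q^\pi[RA-c(X)].\tag{1}
$$
An agent's payoff is his surplus minus his expected fee. Let $\varepsilon_t\ge0$ bound the amount by which agent $t$ falls short of the supremum of his available payoffs, and put $\mathrm{Reg}=\sum_t\mathbb E\varepsilon_t$. Best responses have $\mathrm{Reg}=0$.

We measure a procedure by its total surplus $W=\mathbb E\sum_t\{R_tA_t-c_t(X_t)\}$ under correct priors. With a common reward and free experiments, $W$ is proportional to the expected number of discoveries.

### 2.3 Statistical decision problem of the principal

A *window* is an interval $I\subseteq\{1,\dots,T\}$. Let $N(I)$ count its approvals and $V(I)$ its approvals of null proposals. For a level $\alpha\in(0,1)$ and a slack $b$, the principal wants
$$
V(I)\le\alpha N(I)+b\qquad\text{for every window }I.\tag{2}
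$$
Thus the false discovery proportion is at most $\alpha+b/N(I)$ in every period, and a good past cannot excuse a long run of bad approvals.

**Informed protocols.** An *informed protocol* knows $\mathcal D_1,\dots,\mathcal D_T$ and sees each type. It dictates $\pi_t$ as a function of $\xi_t$ and the history $H_{t-1}=(\xi_s,Y_s)_{s<t}$, and faces no incentive or participation constraints. It is $(\alpha,b,\delta)$-*valid* if (2) holds with probability at least $1-\delta$ whenever the types follow $\mathcal D_t$ and each $\theta_t$ is drawn by some rule from $(H_{t-1},\xi_t)$. The rule need not agree with the agents' priors.

**The Bayes oracle.** Our second benchmark trusts the priors completely. A *policy* for a population $\mathcal D$ is a random pair $(\xi,\pi)$ with $\xi\sim\mathcal D$. Put $Z=A(h(\theta)-\alpha)$ and $z(Q,\pi)=\mathbb E_Q^\pi Z$. The Bayes oracle has value
$$
\mathrm{OPT}(\alpha)=\sup\{\mathbb E\,w(\xi,\pi):\ \mathbb E\,z(Q,\pi)\le0\},\tag{3}
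$$
where the supremum is over policies. The constraint says that the Bayes false discovery rate (FDR) of the whole population is at most $\alpha$. This oracle is at least as powerful as one that imposes the constraint type by type.

## 3 Main Results

Throughout, fix $T\ge21$ and $\delta\le T^{-4}$, and write $L=\log(1/\delta)$. Fix a slack $b\in[L,T]$ and a tuning parameter $0<\gamma\le L/(4\log T)$, and define
$$
\eta=\frac{L}{2(b+1)},\quad \kappa=\frac\gamma L,\quad
\tilde\alpha=\alpha+\frac{\gamma}{2(b+1)},\quad
\tilde b=(b+1)\Big(10+\frac{12\log T}{\gamma}\Big).\tag{4}
$$
The default choice is $\delta=T^{-4}$ and $\gamma=1$.

### 3.1 The market and oracle performance

An $(\alpha,\eta)$-*certificate* for a plan $\pi$ is a function $E(Y)\in(0,\infty)$ such that
$$
\mathbb E_\theta^\pi\big[E\,\exp\{\eta A(h(\theta)-\alpha)\}\big]\le1\qquad\text{for all }\theta\in\Theta.\tag{5}
$$
The principal can check (5) without knowing the agent's type.

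> **The market.** Start with the price $\lambda_0=T^{-2}$. For $t=1,\dots,T$:
> 1. Agent $t$ sees $\lambda_{t-1}$. He registers any plan, together with any $(\tilde\alpha,\eta/2)$-certificate for it.
> 2. The plan is carried out, and the certificate takes a value $E_t$.
> 3. The agent pays $\mathrm{fee}_t=\lambda_{t-1}(E_t^{-\kappa}-1)$. A negative fee is a rebate.
> 4. The price becomes $\lambda_t=\max\{T^{-2},\ \lambda_{t-1}E_t^{-\kappa}/(1+\gamma/T)\}$.
> 5. If $\lambda_t>T$, the market closes and no later proposal is tested.

For a concrete certificate, take the unknown-power model and the test $A=\mathbf 1\{X\le\tau\}$. If $(e^\eta-1)\tau<u\le1-\tau$, then
$$
E=e^{\eta\alpha A}\Big(1-(e^\eta-1)\frac\tau u\,\mathbf 1\{X>1-u\}\Big)
$$
satisfies (5), with equality under the null. The agent earns a rebate on approval and pays a fine if his $p$-value is near one. A small $u$ protects an effective proposal from the fine, but makes the fine larger when it occurs. The agent, who knows the power function, makes this trade-off himself.

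#### 3.1.1 Main result: Instance optimality

**Theorem 1.** *In every statistical model of Section 2, the market has the following properties.*

*(a) Whatever the agents believe or do, and however the states $\theta_t$ arise, with probability at least $1-\delta$,*
$$
V(I)\le\tilde\alpha N(I)+\tilde b\qquad\text{for every window }I.
$$

*(b) On every sample path the fees sum to at least $-2/T$. Every agent can obtain payoff zero by opting out.*

*(c) Suppose that priors are correct and $\mathcal D_1=\dots=\mathcal D_T$. Then for every $(\alpha,b,\delta)$-valid informed protocol $\Pi$,*
$$
W(\mathrm{market})\ \ge\ W(\Pi)-\frac2T-\mathrm{Reg}.\tag{6}
$$
*For arbitrary $\mathcal D_1,\dots,\mathcal D_T$, the same holds after subtracting $\gamma(T+\mathrm{Reg})$ from the right side.*

See Appendix A.1 for parts (a) and (b). Part (c) is proved in Section 3.1.2.

With the default parameters, $\tilde b=O(b\log T)$ and $\tilde\alpha-\alpha<1/(2b)$. If also $b\ge\sqrt T$, the shift in level permits at most $b/2$ additional false approvals and can be absorbed into $\tilde b$. The whole cost of private information is then a logarithmic factor in the slack. If $\delta\le e^{-4\log^2T}$, the choice $\gamma=\log T$ gives $\tilde b=22(b+1)$.

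The protocol $\Pi$ may be tailored to the population, whereas the market is the same for all populations. An agent needs to know only his own type and the current price.

Taking each $\mathcal D_t$ to be a point mass covers every fixed sequence of types, against a protocol that knows the sequence in advance. The loss per agent is then about $\gamma$, which can be made small by enlarging the slack by a factor $1/\gamma$.

#### 3.1.2 A converse for valid protocols

Fix a type $\xi$ and a plan $\pi$, and let $m=\int p_\theta^\pi\,Q(d\theta)$. Call $Q'$ a *rival prior* if $Q'=(1-1/T)Q''+Q/T$ for some prior $Q''$. Define the *exposure* of the plan by
$$
F(\xi,\pi)=\sup_{Q'\text{ rival}}\mathbb E_m\log f_{Q'},\qquad
f_{Q'}(y)=\frac{1}{m(y)}\int e^{\eta Z(\theta,y)}p_\theta^\pi(y)\,Q'(d\theta).\tag{7}
$$
Exposure is large when some rival prior would produce an excess of false approvals while generating data that resemble what the agent expects.

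**Theorem 2.** *For every $(\alpha,b,\delta)$-valid informed protocol, under correct priors,*
$$
\sum_{t\in I}\mathbb E\,F(\xi_t,\pi_t)\le L+3\qquad\text{for every window }I.\tag{8}
$$

See Appendix A.3 for the proof. The bound does not grow with the length of the window. If exposure accumulated, nature could switch to rival priors and violate (2) before the data revealed the switch.

The market competes with anything that satisfies (8), because any plan can be certified at an expected fee essentially proportional to its exposure.

**Proposition 1.** *Let $(\xi_t^\circ,\pi_t^\circ)$ be policies for $\mathcal D_t$ that satisfy (8). Then Theorem 1(c) holds with $W(\Pi)$ replaced by $\sum_t\mathbb E\,w(\xi_t^\circ,\pi_t^\circ)$.*

See Appendix A.4 for the proof.

*Proof of Theorem 1(c).* Take $(\xi_t^\circ,\pi_t^\circ)$ to be the type and plan at time $t$ under $\Pi$. Theorem 2 gives (8), and Proposition 1 gives the claim. ∎

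### 3.2 Matching the Bayes oracle

In this section the types are i.i.d., priors are correct, and the parameters take their default values.

#### 3.2.1 The exact limit

Let $P_Q^\pi$ denote the law of $Y$. The largest excess of false approvals that the data cannot rule out is
$$
\bar z(\xi,\pi)=\lim_{r\downarrow0}\ \sup\{z(Q',\pi):\ \mathrm{TV}(P^\pi_{Q'},P^\pi_Q)<r\}.
$$
Let $J$ be the value of (3) with $\bar z$ in place of $z$.

**Corollary 1.** *Suppose that some policy with finite surplus has $\mathbb E\bar z<0$. Let $b/\log T\to\infty$, $b\log T=o(T)$ and $\mathrm{Reg}=o(T)$. Then $\tilde\alpha\to\alpha$, $\tilde b=o(T)$, and*
$$
\liminf_{T\to\infty}W(\mathrm{market})/T\ge J.
$$
*Every sequence of $(\alpha+o(1),o(T),T^{-4})$-valid informed protocols has $\limsup W/T\le J$. Moreover:*

*(a) For Gaussian effects, $J=\mathrm{OPT}(\alpha)$ for every population of priors, rewards and costs.*

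*(b) For unknown power with one design, $J$ is the Bayes oracle value after each null probability $q$ is replaced by $\bar q$, the essential infimum of the agent's predictive $p$-value density. In particular, $J=\mathrm{OPT}(\alpha)$ if every agent's non-null density has essential infimum zero.*

See Appendix A.5 for the proof.

The limit in (b) also binds mechanisms that trust the agents. Replace each prior by one with null probability $\bar q$ and the same predictive density. This changes no agent's payoff from any strategy, in any mechanism based on reports and data, so every equilibrium survives the replacement. A mechanism whose Bayes FDR is at most $\alpha$ in all equilibria and all populations therefore has surplus at most $TJ$.

#### 3.2.2 Finite-sample rates

**Corollary 2.** *The market satisfies*
$$
W(\mathrm{market})\ge T\cdot\mathrm{OPT}(\alpha-\Delta)-2/T-\mathrm{Reg}
$$
*in each of the following cases, where $\eta=2\log T/(b+1)$.*

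*(a) Known power: $\Delta=4\eta/\Gamma^2$, provided that each design has a threshold at which power exceeds size by at least $\Gamma>0$.*

*(b) Unknown power: $\Delta=\psi+4\eta/u$ for any $u,\psi\in(0,1]$ with the following property. For each type and design, some set of $p$-values of length $u$ has probability at most $\psi u$ given that the proposal is non-null.*

See Appendix A.6 for the proof.

Suppose that some policy has positive surplus and $\mathbb Ez=-s<0$. Mixing it into a near-optimal policy shows that $\mathrm{OPT}(\alpha-\Delta)\ge(1-\Delta/s)\mathrm{OPT}(\alpha)$ for $\Delta\le s$. By Theorem 1(a), the market's Bayes FDR is at most $\tilde\alpha+(\tilde b+\delta T)/\mathbb EN$, where $N$ is the total number of approvals, and $\mathbb EN\ge W$. For best-responding agents, this gives the following rates.

- With known power and $b=\sqrt T$, the excess FDR and the loss per agent are both $O(\log T/\sqrt T)$.
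- With unknown power, suppose that non-null $p$-values exceed $1-u$ with probability at most $Cu^{1+\nu}$ for all $u$. The loss per agent is $O((\log T/b)^{\nu/(1+\nu)})$, although the market does not use $\nu$. Taking $b=T^{(1+\nu)/(1+2\nu)}$ makes both errors $O(T^{-\nu/(1+2\nu)}\log T)$.

These bounds also apply to the true discovery rate (TDR) studied in [SWB25]. Let rewards equal one, let experiments be free, and suppose that $\mathrm{OPT}(\alpha)<1$. Any feasible policy can add approvals until its FDR constraint binds, so the oracle's TDR is at most $(1-\alpha)\mathrm{OPT}(\alpha)$. The market makes at least $(1-\tilde\alpha)W-\tilde b-\delta T$ true discoveries in expectation.

### 3.3 Testing without money

Suppose that one sponsor owns all $T$ proposals. Delete step 3 of the market, so that $\lambda_t$ is only a bookkeeping number. Theorem 1(a) does not use the fees and still holds. The sponsor's payoff is now $W$ itself, and he can imitate any behavior of separate agents. His optimal payoff therefore satisfies the bound in Theorem 1(c). As in the linking mechanisms of [JS07], a constraint across decisions replaces money.

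## 4 Discussion

A principal need not learn the agents' types, their power functions or their best experiments. It is enough to post a price for certificates. Validity then rests on the certificates alone, and efficiency rests on self-interest.

The result has limits. The menus of [SWB25] are exact for a single agent when their assumptions hold, whereas our guarantees are informative only for many agents. Theorem 1 compares the market with protocols that control errors in every window; without that requirement, we have the comparisons of Section 3.2. We do not know whether the logarithmic inflation of the slack is necessary when $\delta$ is polynomially small. Finally, the efficiency guarantee assumes risk-neutral agents who can pay the fees they choose and who each appear once. Limited liability, and competition among a few large sponsors, remain open.

## A Proofs

Our parameter restrictions give $\log T\ge3$, $L\ge12$, $\eta\le1/2$, $\gamma\le T$ and $\kappa\le1/(2\log T+6)$. Let $t^*$ be the last agent served by the market, and let $\mathcal C=\{\lambda_{t^*}>T\}$ be the event that it closes. For $t>t^*$, set $A_t=0$, $E_t=1$ and $\mathrm{fee}_t=\varepsilon_t=0$.

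### A.1 Proof of Theorem 1(a) and (b)

**Part (a).** Put $\tilde Z_t=A_t(h(\theta_t)-\tilde\alpha)$. Given the past, the state, the plan and the certificate, the variable $E_te^{\eta\tilde Z_t/2}$ has mean at most one. Products of these variables from any starting time are therefore nonnegative supermartingales. By Ville's inequality and a union bound over the $T$ starting times, with probability at least $1-\delta$,
$$
\frac\eta2\sum_{u=s+1}^t\tilde Z_u\le\log\frac T\delta-\sum_{u=s+1}^t\log E_u\qquad\text{for all }s<t.
$$
The price rule gives $-\kappa\log E_u\le\log(\lambda_u/\lambda_{u-1})+\gamma/T$. For $t<t^*$ we have $\lambda_t/\lambda_s\le T^3$, so the right side above is at most
$$
L+\log T+\frac{3\log T+\gamma}{\kappa}\le L\Big(\frac94+\frac{3\log T}\gamma\Big).
$$
Dividing by $\eta/2$ gives the bound $(b+1)(9+12\log T/\gamma)$. The indices $u\ge t^*$ add at most one to any window, which proves (a).

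**Part (b).** Write $\rho=\gamma/T\le1$. The price rule gives $\lambda_{t-1}E_t^{-\kappa}\ge(1+\rho)(\lambda_t-T^{-2})$, that is,
$$
\mathrm{fee}_t\ge(1+\rho)(\lambda_t-\lambda_{t-1}-T^{-2})+\rho\lambda_{t-1}.
$$
Now $\lambda_{t^*}-\lambda_0\ge(T-1)\mathbf 1_{\mathcal C}$, so summing yields
$$
\sum_t\mathrm{fee}_t\ \ge\ \frac\gamma T\sum_{t\le t^*}\lambda_{t-1}+(T-1)\mathbf 1_{\mathcal C}-\frac2T.\tag{A1}
$$
Opting out with the certificate $E\equiv1$ gives payoff zero. ∎

### A.2 Exposure and the cost of a certificate

Since $|Z|\le1$, every rival prior satisfies
$$
f_{Q'}\ge e^{-\eta}/T\quad\text{on }\{m>0\},\qquad \mathbb E_mf_{Q'}\le e^\eta.\tag{A2}
$$
Jensen's inequality and the choice $Q'=Q$ show that $|F|\le\eta$.

**Measurability.** The $L^1$ spaces of the designs are separable. Choose a countable set of parameters whose density vectors $(p_\theta^k)_k$ are dense among the nulls and, separately, among the non-nulls. For any plan, finitely supported rational priors on this set approximate the law of $(h(\theta),Y)$ under any prior in total variation. By the lower bound in (A2), $\mathbb E_m\log f_{Q'}$ is continuous under this approximation. The suprema defining $F$ and $\bar z$ may thus be taken over one countable family. Hence both are measurable, and a rival prior within $1/T$ of the supremum in (7) can be selected measurably.

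**Lemma 1.** *For every type and plan there is an $(\alpha,\eta)$-certificate $E$ with $|\log E|\le\log T+\eta$ and $\mathbb E_m\log E\ge-F-3/T$.*

*Proof.* The functions $f_{Q'}$ form a convex set. Let $f_n$ be a maximizing sequence in (7). We have
$$
\log\frac{f_n+f_j}2=\frac{\log f_n+\log f_j}2+\log\cosh\frac{\log f_n-\log f_j}2,
$$
and the left side has mean at most $F$. The mean of the last term therefore tends to zero as $n,j\to\infty$. By Jensen's inequality, $\log f_n$ is Cauchy in $L^1(m)$. Its limit $\log f_*$ satisfies $\mathbb E_m\log f_*=F$ and $f_*\ge e^{-\eta}/T$.

Let $g=f_{Q'}$ for any rival prior, and let $s\in(0,1/2]$. Fatou's lemma along an almost surely convergent subsequence gives $\mathbb E_m\log((1-s)f_*+sg)\le F$. Hence
$$
\mathbb E_m\Big[s^{-1}\log\big(1+s(g/f_*-1)\big)\Big]\le0.
$$
The integrand is at least $-2$. Letting $s\downarrow0$ and using Fatou's lemma again gives $\mathbb E_m[g/f_*]\le1$.

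Apply this with $Q''$ a point mass at $\theta$. It shows that $E_0=(1-1/T)\mathbf 1\{m>0\}/f_*$ satisfies inequality (5). So does the constant $e^{-\eta}$, and hence so does
$$
E=(1-1/T)E_0+e^{-\eta}/T.
$$
This function lies between $e^{-\eta}/T$ and $Te^\eta$, and $\mathbb E_m\log E\ge-F+2\log(1-1/T)\ge-F-3/T$. ∎

**Lemma 2.** *For every type and plan there is an $(\tilde\alpha,\eta/2)$-certificate whose expected fee at any price $\lambda$ is at most $\lambda\frac\kappa2(F+3/T)$.*

*Proof.* Take $E$ from Lemma 1, put $\ell=\log E$, and define
$$
\tilde E=(1-\kappa\ell/2)^{-1/\kappa}.
$$
This is well defined because $|\kappa\ell/2|\le1/4$. Since $\tilde E^{-\kappa}-1=-\kappa\ell/2$, the fee bound follows from Lemma 1.

It remains to check that $\tilde E$ is a certificate. Put $x=\ell+\eta Z$, so that $|x|\le\log T+1$ and $\ell^2\le2x^2+2\eta^2A$. The inequality $-\log(1-v)\le v+v^2$ for $|v|\le1/2$ gives $\log\tilde E\le\ell/2+\kappa\ell^2/4$. Since $\tilde\alpha=\alpha+\kappa\eta$, we obtain
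$$
\log\tilde E+\frac\eta2A(h-\tilde\alpha)\le\frac x2+\frac{\kappa x^2}2.
$$
Integrating $\tanh v\ge v/(1+v)$ over $v\ge0$ shows that $\log\cosh(x/2)\ge x^2/(8+4|x|)$. This is at least $\kappa x^2/2$, because $\kappa\le1/(2\log T+6)$. Therefore
$$
\tilde E\,e^{\frac\eta2A(h-\tilde\alpha)}\le e^{x/2}\cosh(x/2)=\frac{1+Ee^{\eta Z}}2.
$$
The right side has mean at most one under every $\theta$. ∎

### A.3 Proof of Theorem 2

Let $\mathbb P$ be the law of the protocol's history under correct priors. At time $t$, select a rival prior $Q_t'$ within $1/T$ of the supremum defining $F(\xi_t,\pi_t)$. It is a function of $(H_{t-1},\xi_t)$. Put
$$
S_t=\sum_{u\le t}\log f_{Q'_u}(Y_u),
$$
where each $f_{Q'_u}$ is formed from $(\xi_u,\pi_u)$. Fix a window $I=(s_0,t_0]$ and write $S_I=S_{t_0}-S_{s_0}$. Then
$$
\sum_{t\in I}\mathbb EF(\xi_t,\pi_t)\le\mathbb ES_I+1,
$$
so it suffices to prove that $\mathbb ES_I\le L+2$.

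**Step 1: A change of measure.** Define a law $\tilde{\mathbb P}$ by first drawing the history from $\mathbb P$. Then draw each state $\theta_u$ independently from the distribution proportional to
$$
e^{\eta Z(\theta,Y_u)}p_\theta^{\pi_u}(Y_u)\,Q'_u(d\theta).
$$
Let $\mathbb P_s$ be the law of the protocol when states are drawn from $Q_u$ for $u\le s$ and from $Q'_u$ for $u>s$. Validity applies to each $\mathbb P_s$.

Write $Z_u=Z(\theta_u,Y_u)$ and $Z_{s,t}=\sum_{u=s+1}^tZ_u$. For $u>s$, the conditional density of $(\theta_u,Y_u)$ under $\mathbb P_s$, divided by that under $\tilde{\mathbb P}$, equals $f_{Q'_u}(Y_u)e^{-\eta Z_u}$ wherever the latter density is positive. For $u\le s$, the conditional laws of $Y_u$ agree. So for every event $B$ determined by $H_t$ and $\theta_{s+1},\dots,\theta_t$,
$$
\tilde{\mathbb E}\big[\Lambda_{s,t}\mathbf 1_B\big]\le\mathbb P_s(B),\qquad
\Lambda_{s,t}=\exp\{S_t-S_s-\eta Z_{s,t}\}.\tag{A3}
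$$

**Step 2: A fixed starting time.** For $s_0\le s<t_0$, let
$$
G_s=\{S_t\ge S_s\text{ for all }t\in(s,t_0],\ \text{ and }S_{t_0}-S_s>L\}.
$$
Let $\sigma$ be the first $t>s$ with $Z_{s,t}>b$, with $\sigma=\infty$ if there is none. Validity gives $\mathbb P_s(\sigma\le t_0)\le\delta$.

On $G_s\cap\{\sigma\le t_0\}$ we have $Z_{s,\sigma}\le b+1$, so $\Lambda_{s,\sigma}\ge e^{-\eta(b+1)}=\sqrt\delta$. Apply (A3) to the events $\{\sigma=t\}$ and sum over $t\le t_0$. This gives
$$
\tilde{\mathbb P}(G_s,\ \sigma\le t_0)\le\delta/\sqrt\delta=\sqrt\delta.
$$
On $G_s\cap\{\sigma>t_0\}$ we have $\Lambda_{s,t_0}\ge e^{L-\eta b}\ge1/\sqrt\delta$. By (A3) and Markov's inequality, this event also has probability at most $\sqrt\delta$. Since $G_s$ depends only on the history, $\mathbb P(G_s)\le2\sqrt\delta$.

**Step 3: From probabilities to expectations.** If $S_I>L$, then $G_s$ occurs for any $s$ that minimizes $S_s$ over $[s_0,t_0]$. Consequently
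$$
\mathbb P(S_I>L)\le2T\sqrt\delta\le2/T.
$$
By (A2) we also have $\mathbb Ee^{S_I}\le e^{\eta T}$. Therefore
$$
\mathbb E(S_I-L)_+\le\int_0^{\eta T}\frac2T\,dx+\int_{\eta T}^\infty e^{\eta T-L-x}\,dx=2\eta+\delta\le2.\qquad∎
$$

### A.4 Proof of Proposition 1

Put
$$
w_t=\mathbb E\,w(\xi_t^\circ,\pi_t^\circ)\le1,\qquad r_t=\frac\kappa2\Big(\mathbb EF(\xi_t^\circ,\pi_t^\circ)+\frac3T\Big).
$$
We may assume that the $w_t$ and $\mathrm{Reg}$ are finite. By (8),
$$
\sum_{t\in I}r_t\le\frac\kappa2(L+6)\le\gamma\qquad\text{for every window }I.\tag{A4}
$$
Let $O_t=\{t\le t^*\}$, which is determined before agent $t$ arrives. Put $\bar\lambda_t=\mathbb E[\lambda_{t-1}\mathbf 1_{O_t}]$, and let $U_t$ be agent $t$'s realized payoff.

By Lemma 2, an agent of type $\xi$ facing price $\lambda$ can secure the payoff
$$
w(\xi,\pi)-\lambda\frac\kappa2\Big(F(\xi,\pi)+\frac3T\Big)
$$
for every plan $\pi$. His type is independent of the past and has the same law as $\xi_t^\circ$. Integrating against the policy $(\xi_t^\circ,\pi_t^\circ)$ gives
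$$
\mathbb EU_t\ge\mathbb P(O_t)w_t-\bar\lambda_tr_t-\mathbb E\varepsilon_t.
$$
The first agent is always served and $w_t\le1$, so
$$
\sum_t\mathbb P(O_t)w_t\ge\sum_tw_t-(T-1)\mathbb P(\mathcal C).
$$
Surplus equals payoffs plus fees. On adding the expectation of (A1), the terms in $\mathbb P(\mathcal C)$ cancel, leaving
$$
W(\mathrm{market})\ge\sum_tw_t-\frac2T-\mathrm{Reg}-\sum_t\bar\lambda_t\Big(r_t-\frac\gamma T\Big).\tag{A5}
$$

**Identical populations.** In deriving (A5), we may use the uniform mixture of the $T$ policies at every time. This leaves $\sum_tw_t$ unchanged and replaces each $r_t$ by their average, which is at most $\gamma/T$ by (A4). The last sum in (A5) is then nonpositive, and the claim follows.

**Arbitrary populations.** It suffices to show that $\sum_t\bar\lambda_tr_t\le\gamma(T+\mathrm{Reg})$. Set $\bar\lambda_0=0$. For each $x>0$, the set $\{t:\bar\lambda_t>x\}$ is a union of disjoint windows, one for each $t$ with $\bar\lambda_{t-1}\le x<\bar\lambda_t$. By (A4),
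$$
\sum_t\bar\lambda_tr_t=\int_0^\infty\sum_{t:\bar\lambda_t>x}r_t\,dx\le\gamma\sum_{t=1}^T(\bar\lambda_t-\bar\lambda_{t-1})_+.
$$
On $O_t$, the price rule gives $\lambda_t-\lambda_{t-1}\le T^{-2}+\mathrm{fee}_t$. An agent can opt out and his surplus is at most one, so $\mathbb E\,\mathrm{fee}_t\le1+\mathbb E\varepsilon_t$. Since $O_{t+1}\subseteq O_t$, it follows that
$$
\bar\lambda_{t+1}-\bar\lambda_t\le T^{-2}+1+\mathbb E\varepsilon_t.
$$
Together with $\bar\lambda_1=T^{-2}$, this bounds the sum of positive increments by $T+\mathrm{Reg}$. ∎

### A.5 Proof of Corollary 1

**Comparing $F$ and $\bar z$.** Take a rival prior $Q'$ with outcome density $m'$, and put $v=\mathrm{TV}(m,m')$. Then
$$
\mathbb E_m\log f_{Q'}=-\mathrm{KL}(m\|m')+\mathbb E_m\log\mathbb E_{Q'}^\pi[e^{\eta Z}\mid Y].
$$
The variable $Z$ takes values in an interval of length one. Let $\zeta(Y)=\mathbb E^\pi_{Q'}[Z\mid Y]$. By Jensen's inequality and Hoeffding's lemma, the last logarithm lies between $\eta\zeta$ and $\eta\zeta+\eta^2/8$. Moreover $|\mathbb E_m\zeta-z(Q',\pi)|\le v$. Hence
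$$
z(Q',\pi)-v\ \le\ \frac{\mathbb E_m\log f_{Q'}+\mathrm{KL}(m\|m')}\eta\ \le\ z(Q',\pi)+v+\frac\eta8.\tag{A6}
$$
Pinsker's inequality $\mathrm{KL}\ge2v^2$ and the upper bound in (A6) show that $\limsup F/\eta\le\bar z$ as $\eta\to0$, uniformly in $T$.

In the other direction, choose $Q''$ with $\mathrm{TV}(P^\pi_{Q''},P^\pi_Q)<r$ and $z(Q'',\pi)\ge\bar z-r$. Its rival prior has $v\le r$ and $z(Q',\pi)\ge\bar z-r-1/T$. Since $m'\ge m/T$,
$$
\mathrm{KL}(m\|m')\le\int_{m>0}\frac{m(m-m')_+}{m'}\le Tr.
$$
Letting $r\downarrow0$ in the lower bound of (A6) gives $F/\eta\ge\bar z-1/T$.

**The lower limit.** By mixing with the strictly feasible policy, $J$ is approached by policies with $\mathbb E\bar z<0$. Fix one of them. Since $F/\eta\le1$ and $\eta\to0$, the reverse Fatou lemma gives $\mathbb EF\le0$ for large $T$. Proposition 1 now yields $\liminf W(\mathrm{market})/T\ge J$.

**The upper limit.** Consider an $(\alpha_T,b_T,T^{-4})$-valid protocol with $\alpha_T\to\alpha$ and $b_T=o(T)$. We may enlarge $b_T$ so that $b_T\ge L$. Apply Theorem 2 at these parameters to the full window, and use $F/\eta\ge\bar z-1/T$. The time-averaged policy then satisfies
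$$
\mathbb E\bar z\le\frac{3(b_T+1)+1}T+|\alpha_T-\alpha|=o(1).
$$
Mixing in the strictly feasible policy with vanishing probability makes it feasible for $J$. Its surplus is therefore at most $J+o(1)$.

**The examples.** Plans that always opt out have $\bar z=z=0$, so consider any other plan.

For (a), suppose that $P^\pi_{Q_n}\to P^\pi_Q$ in total variation. Then $Q_n*\mathcal N(0,\Sigma_k)\to Q*\mathcal N(0,\Sigma_k)$ for some $k$. Taking characteristic functions shows that $Q_n\to Q$ weakly. The function $\theta\mapsto(h(\theta)-\alpha)P_\theta^\pi(A=1)$ is bounded and upper semicontinuous, because $\Theta_0$ is closed. Thus $\limsup z(Q_n,\pi)\le z(Q,\pi)$, and $\bar z=z$.

For (b), let $\mu$ be the agent's predictive $p$-value density. A prior with null probability $q'$ and predictive density $\mu'$ satisfies $q'|B|\le\int_B\mu'$ for every set $B$. As $\mu'\to\mu$ in $L^1$, this forces $\limsup q'\le\bar q$. The value $\bar q$ is attained with $\mu'=\mu$ by using the non-null density $(\mu-\bar q)/(1-\bar q)$, or the null alone if $\bar q=1$. Hence
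$$
\bar z=\bar q\,P^\pi_{\theta_0}(A=1)-\alpha P_Q^\pi(A=1).\qquad∎
$$

### A.6 Proof of Corollary 2

If $\Delta>\alpha$, then $\mathrm{OPT}(\alpha-\Delta)=0$, and Proposition 1 applied to opting out gives the claim. So assume that $\Delta\le\alpha$.

**A bound on exposure.** Suppose that $g(Y)$ satisfies $\eta|g|\le1/4$ and $\mathbb E^\pi_\theta g\ge\mathbb E^\pi_\theta[Ah(\theta)]$ for all $\theta$. The variable $U=\eta(Ah-g)$ has nonpositive mean under every $\theta$. It also satisfies $U\ge-1/4$ and $U^2\le2\eta^2(A+g^2)$. Since $e^{U-U^2}\le1+U$ for $U\ge-1/2$, the function
$$
E=\exp\{\eta(\alpha A-g)-2\eta^2(A+g^2)\}
$$
is an $(\alpha,\eta)$-certificate. For every rival prior, Jensen's inequality gives $\mathbb E_m\log(f_{Q'}E)\le\log\mathbb E_m[f_{Q'}E]\le0$. Therefore
$$
F/\eta\le\mathbb E_mg-\alpha\,\mathbb E_mA+2\eta\,\mathbb E_m(A+g^2).\tag{A7}
$$

**Choice of $g$.** Take a policy that is feasible for $\mathrm{OPT}(\alpha-\Delta)$. For a given type and plan, let $\tau_k$ and $a_k$ be the approval probabilities in design $k$ under the null and under the agent's prior. We may assume that $\tau_k\le a_k$. Otherwise, replacing the test in that design by the constant $a_k$ preserves surplus and approvals, and does not increase false approvals. Let $\tau$ and $a$ be the averages of $\tau_k$ and $a_k$ over the plan's designs, and let $q$ be the agent's null probability. Set $g=0$ on opting out.

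In case (a), let $s_k$ be a threshold whose power $\beta_k$ satisfies $\beta_k-s_k\ge\Gamma$. In design $k$, put
$$
g=\tau_k\,\frac{\beta_k-\mathbf 1\{X\le s_k\}}{\beta_k-s_k}.
$$
This has mean $\tau_k$ under the null and mean zero under the alternative. Thus $\mathbb E_mg=q\tau$ and $\mathbb E_mg^2\le a/\Gamma^2$.

In case (b), let $B_k$ be the set of length $u$ in the hypothesis. In design $k$, put
$$
g=\tau_k\,\mathbf 1\{X\in B_k\}/u.
$$
This has mean $\tau_k$ under the null and is nonnegative. Moreover $\mathbb E_mg\le q\tau+\psi a$ and $\mathbb E_mg^2\le a/u$.

In both cases $\Delta\le1$ ensures that $\eta|g|\le1/4$, and (A7) gives
$$
F/\eta\le q\tau-(\alpha-\Delta)a.
$$
The right side has nonpositive mean by feasibility. Hence $\mathbb EF\le0$, and Proposition 1 completes the proof. ∎
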